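\documentclass[12pt, oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\comp}{\mathrm{comp}}
\DeclareMathOperator{\supp}{supp}

\title[Propagation of regularity via the chain rule]{Propagation of regularity along unstable manifolds via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

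\begin{document}

\begin{abstract}
Let $\cF$ be a foliation of a closed manifold whose leaves are expanded by a flow. Lefeuvre and Potrie proved that if a solution of a transport equation has enough Sobolev regularity on one piece of a leaf, then it has the same regularity, with uniform bounds, on the forward images of that piece and on their limit set. They built a leafwise semiclassical calculus for this purpose. We give a short proof, with the same threshold, using the chain rule and a mollifier. A single argument covers continuous sections and distributions, and the Sobolev order of the latter may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, carrying a smooth flow $\varphi_t$ and a transversally continuous foliation $\cF$ with smooth $d$-dimensional leaves. Suppose that the flow sends leaves to leaves and expands them: for some $C_2,\lambda_2>0$,
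\begin{equation}\label{eq:expansion}
|\dd\varphi_{-t}\,v| \leq C_2 e^{-\lambda_2 t}|v|, \qquad \forall v\in T\cF,\ t\geq 0.
\end{equation}
Strong unstable foliations of partially hyperbolic flows are the main examples.

Let $E\to M$ be a Hermitian or Euclidean vector bundle with a connection along the leaves, and let $\bphi_t:E\to E$ be a linear cocycle over the flow. These objects are only required to be leafwise smooth (see \S\ref{ss:foliations}). Sections are transported by the \emph{propagator}
\[
e^{-t\X}f(x):=\bphi_t\big(f(\varphi_{-t}x)\big).
\]
The cocycle and the leafwise Jacobian grow at most exponentially, so we may fix $C_1,\lambda_1>0$ such that, on every leaf $L$,
\begin{equation}\label{eq:growth}
\|e^{-t\X}f\|^2_{L^2(\varphi_tL)}\leq C_1e^{\lambda_1t}\|f\|^2_{L^2(L)}, \qquad \forall f\in L^2(L,E),\ t\geq0.
\end{equation}
Given $\lambda\in\C$, consider the transport equation
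\begin{equation}\label{eq:transport}
e^{t\X}u=e^{\lambda t}u,\qquad \forall t\in\R.
\end{equation}
Lefeuvre and Potrie \cite{LP} showed that, above a threshold, the leafwise Sobolev regularity of its solutions spreads from any piece of a leaf with uniform bounds. The purpose of this note is to give an elementary proof of their result.

\subsection{Propagation of regularity}

Write $W^u(x)$ for the leaf through $x$, and $W^u_r(x)$ for the open ball of radius $r$ about $x$ in that leaf. By \eqref{eq:expansion},
\begin{equation}\label{eq:balls}
W^u_1(\varphi_tx)\subset\varphi_t(W^u_r(x)) \qquad\text{if } t\geq 0 \text{ and } C_2e^{-\lambda_2t}\leq r.
\end{equation}
Regularity will be assumed on a ball $W^u_\eps(x_0)$, with $0<\eps\leq1$. It will be deduced near the points $\varphi_ty$ such that
\begin{equation}\label{eq:flowout}
y\in W^u_{\eps/2}(x_0),\qquad t\geq0,\qquad W^u_1(\varphi_ty)\subset\varphi_t(W^u_\eps(x_0)),
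\end{equation}
and near the points of the limit set
\[
\Lambda_+(x_0,\eps):=\bigcap_{T>0}\overline{\bigcup_{t\geq T}\varphi_t(W^u_{\eps/2}(x_0))}.
\]
The flow-out $\Omega_+(x_0,\eps)$ of \cite{LP} is defined by requiring $t\geq\nu_0|\log\eps|$, where $\nu_0$ is chosen to force the inclusion in \eqref{eq:flowout}. All of its points are therefore covered.

The next two statements are \cite[Theorems 1.1 and 1.2]{LP}. The $H^{2N}$ norms are the usual ones (see \S\ref{ss:sobolev}, and Remark \ref{rem:norms} for the notation of \cite{LP}).

\begin{theorem}[Lefeuvre--Potrie]\label{thm:continuous}
Let $\lambda\in\C$, and let the integer $N\geq0$ satisfy
\begin{equation}\label{eq:threshold}
N>\frac{\lambda_1}{4\lambda_2}+\frac{\Re(\lambda)}{2\lambda_2}.
\end{equation}
One can find $C,\nu,\nu'>0$ with the following property. Suppose that $u\in C^0(M,E)$ solves \eqref{eq:transport} and is of class $H^{2N}$ on $W^u_\eps(x_0)$, for some $x_0\in M$ and $\eps\in(0,1]$. If $x=\varphi_ty$ with $(y,t)$ as in \eqref{eq:flowout}, then $u$ is of class $H^{2N}$ on $W^u_1(x)$ and
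\begin{equation}\label{eq:main1}
\|u\|_{H^{2N}(W^u_1(x))}\leq C\left(\|u\|_{C^0(M,E)}+\eps^{-\nu'}e^{-\nu t}\|u\|_{H^{2N}(W^u_\eps(x_0))}\right).
\end{equation}
If $x\in\Lambda_+(x_0,\eps)$, then $u$ is again of class $H^{2N}$ on $W^u_1(x)$ and
\begin{equation}\label{eq:main2}
\|u\|_{H^{2N}(W^u_1(x))}\leq C\|u\|_{C^0(M,E)}.
\end{equation}
\end{theorem}

In the second statement, $N^*\cF\subset T^*M$ is the annihilator of $T\cF$. Distributions whose wavefront set avoids it can be restricted to the leaves (see \S\ref{ss:conventions}).

\begin{theorem}[Lefeuvre--Potrie]\label{thm:distributions}
Suppose that $E$ and the cocycle are smooth on $M$, and let $\Gamma\subset T^*M\setminus\{0\}$ be a closed cone disjoint from $N^*\cF$. Let $\lambda$ and $N$ be as above, and let $\sigma\in\R$. Then Theorem \ref{thm:continuous} holds for $u\in\cD'_\Gamma(M,E)\cap H^\sigma(M,E)$, with $\|u\|_{C^0(M,E)}$ replaced in \eqref{eq:main1} and \eqref{eq:main2} by
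\[
\|u\|_{H^\sigma(M,E)}+\|u\|_\Gamma.
\]
Here $\|\bullet\|_\Gamma$ is a fixed finite sum of the seminorms \eqref{eq:seminorms} of $\cD'_\Gamma(M,E)$. The constant $C$ now depends on $\Gamma$ and $\sigma$, but $\nu$ and $\nu'$ do not.
\end{theorem}

The statement in \cite{LP} is the case $\sigma=-2N+(n-d)/2+\gamma$, $\gamma>0$. Besides removing this restriction, the proof below allows $2N$ to be odd and gives every rate $\nu$ with $0<\nu<2N\lambda_2-\lambda_1/2-\Re(\lambda)$. As in the original proof, the constants depend on $\X$, $N$, $\Re(\lambda)$ and the background geometry; see Remark \ref{rem:constants}.

The applications to global smoothness and to Pollicott--Ruelle resonant states \cite[Corollaries 1.3--1.5]{LP} use pseudodifferential operators only through these theorems. We refer to \cite[\S4.2]{LP} for their derivation.

\subsection{A leafwise Lasota--Yorke inequality}

In \cite{LP}, regularity is measured by a power $\Delta^N$ of the leafwise Laplacian. The flow changes the metric on the leaves, and there is no pointwise inequality between the Laplacians of a function for two different metrics. The comparison is therefore made on symbols, and turned into an $L^2$ estimate by leafwise versions of Egorov's theorem, the sharp G\aa rding inequality, the parametrix construction and $L^2$-boundedness.

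We use instead the full tensor $\nabla^kf$ of leafwise derivatives of order $k=2N$. The comparison is then pointwise: up to terms of lower order, the chain rule says that each derivative gains a factor $e^{-\lambda_2t}$. Thus a solution of \eqref{eq:transport} satisfies, for every open subset $U$ of a leaf,
\[
\|u\|_{H^k(\varphi_tU)}\leq Ce^{(\Re(\lambda)+\lambda_1/2-k\lambda_2)t}\|u\|_{H^k(U)}+C(t)\|u\|_{H^{k-1}(U)}.
\]
The exponent is negative exactly when \eqref{eq:threshold} holds. Fix a large time $t$. Mollifying $u$ bounds the last term by a small multiple of an $H^k$ norm plus a norm as weak as we please, and it only remains to sum a geometric series. Since any weak norm will do, distributions require no sharp trace estimate.

\subsection{Comparison with other work}

To our knowledge, the only earlier proof of these theorems is that of \cite{LP}. We keep its outline, which is to contract over a fixed time, iterate, and pass to a weak limit. That proof also absorbs an $L^2$ term by interpolation in the case of distributions. What changes here is the proof of the contraction: Lemmas \ref{lem:interpolation} and \ref{lem:chain} take the place of the calculus of \cite[\S\S2.2--2.4]{LP} and of \cite[Lemmas 4.1 and 4.2]{LP}. No result of \cite{LP} is used. Related statements in dimension three had been obtained with normal forms, see \cite{TZ,EPZ}.

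The tools are classical. Inequalities of the above type are named after \cite{LY}. The gain of one contraction factor per derivative is the standard mechanism behind bounds on the essential spectral radius for expanding maps; see \cite{Ru}, and \cite{CL} for vector bundles. Lemma \ref{lem:interpolation} is an inequality of Ehrling's type \cite{Eh}. Lemma \ref{lem:restriction} is H\"ormander's construction of the pullback \cite[Theorem 8.2.4]{Ho} carried out with a parameter; see \cite{BDH} for general continuity results on this operation.

\subsection{Organization of the paper}

There are two further sections:
\begin{itemize}
\item \S\ref{s:preliminaries} sets up coordinates on the leaves and proves three lemmas, the last of which is needed only for Theorem \ref{thm:distributions};
\item \S\ref{s:proofs} contains the iteration, from which both theorems follow.
\end{itemize}

\subsection{Conventions for distributions}\label{ss:conventions}

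Let $E$ be smooth. The space $\cD'_\Gamma(M,E)$ of distributional sections with wavefront set in $\Gamma$ consists of those $u$ for which all the seminorms
\begin{equation}\label{eq:seminorms}
\|u\|_{\chi,V,\ell}:=\sup_{\xi\in V}\,\langle\xi\rangle^\ell|\widehat{\chi u}(\xi)|,\qquad \langle\xi\rangle:=(1+|\xi|^2)^{1/2},
\end{equation}
are finite. Here $\ell\geq0$, the smooth cutoff $\chi$ is supported in a coordinate patch over which $E$ is trivialized, and $V\subset\R^n$ is a closed cone with $(\supp\chi\times V)\cap\Gamma=\emptyset$. A sequence converges in $\cD'_\Gamma$ if it converges weakly and in each of these seminorms. We use two facts \cite[Theorems 8.2.3 and 8.2.4]{Ho}:
\begin{itemize}
\item Smooth sections are sequentially dense in $\cD'_\Gamma(M,E)$.
\item Let $\theta:Y\to M$ be smooth, with $\dd\theta(z)^\top\xi\neq0$ whenever $(\theta(z),\xi)\in\Gamma$. Then $u\mapsto u\circ\theta$ has a unique sequentially continuous extension $\theta^*:\cD'_\Gamma(M,E)\to\cD'(Y,\theta^*E)$. The distribution $\theta^*u$ does not depend on the choice of $\Gamma$, and the construction is compatible with diffeomorphisms and smooth bundle maps.
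\end{itemize}
If $\Gamma\cap N^*\cF=\emptyset$, the restriction $u|_L$ to a leaf is the pullback by the immersion $L\to M$. By the compatibility just stated, $(e^{-t\X}u)|_{\varphi_tL}=e^{-t\X}(u|_L)$.

\section{Geometric and analytic preliminaries}\label{s:preliminaries}

The transport equation plays no role in this section.

\subsection{Foliations}\label{ss:foliations}

\subsubsection{Definition}
The assumption on $\cF$ is that $M$ is covered by \emph{foliation charts}. These are homeomorphisms $\Theta$ from products $V_1\times V_2\subset\R^{n-d}\times\R^d$ of open sets onto open subsets of $M$, such that each $\Theta(a,\bullet)$ is a diffeomorphism onto an open subset of a leaf, and all the derivatives $\partial_b^\alpha\Theta(a,b)$ are continuous in $(a,b)$.

A function is \emph{leafwise smooth} if, in these charts, all its $b$-derivatives of order $\geq0$ are continuous in $(a,b)$. For a bundle, a metric, a connection or a cocycle, the term refers to the transition matrices or local coefficients. As in \cite{LP}, the resulting bounds on $\bphi_t$ are understood to be locally uniform in $t$.

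\subsubsection{Plaques}
Let $D_s\subset\R^d$ be the open ball of radius $s$ about $0$. An \emph{atlas} will mean finitely many foliation charts, each with a leafwise smooth trivialization of $E$ and a compact subset $K$ of its image, such that the sets $K$ cover $M$. Fix an atlas. For $x=\Theta(a,b)\in K$, put
\[
\theta_x:\overline{D_2}\to W^u(x),\qquad \theta_x(z):=\Theta(a,b+rz).
\]
We take $r>0$ so small that $(a,b+rz)$ stays in a compact subset of $V_1\times V_2$ and $\|\dd\theta_x\|\leq1/2$. By compactness, the derivatives of $\theta_x$ of each order are bounded uniformly in $x$, and $|\dd\theta_x\,v|\geq\rho|v|$ for a constant $\rho>0$. Comparing lengths of paths gives
\begin{equation}\label{eq:plaques}
W^u_{\rho s}(x)\subset\theta_x(D_s)\subset W^u_{s/2}(x),\qquad 0<s\leq2.
\end{equation}
When $x$ lies in several of the sets $K$, all statements and suprema below include each of the corresponding maps $\theta_x$.

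\subsubsection{Leafwise distributions}
A \emph{leafwise distribution} $u$ is a family of distributions $u|_L\in\cD'(L,E)$, one for each leaf $L$. The propagator acts on such families, so \eqref{eq:transport} makes sense for them. In the trivialization of $E$, the pullback $u_x:=\theta_x^*(u|_{W^u(x)})$ is a vector-valued distribution on $D_2$. For an integer $m\geq0$, define the weak norm
\[
[u]_m:=\sup\big\{|(u_x,\psi)| ~:~ x\in M,\ \psi\in C^\infty_\comp(D_2),\ \|\psi\|_{C^m}\leq1\big\}\in[0,+\infty].
\]
We call $u$ \emph{transversally continuous} if $x\mapsto(u_x,\psi)$ is continuous on each $K$, for every $\psi\in C^\infty_\comp(D_2)$.

\subsection{Sobolev norms}\label{ss:sobolev}

The connection on $E$ and the Levi-Civita connection of the leaves induce a connection $\nabla$ along the leaves on each bundle $(T^*\cF)^{\otimes j}\otimes E$. For an open subset $U$ of a leaf, an integer $k\geq 0$ and $f\in\cD'(U,E)$, set
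\[
\|f\|_{H^k(U)}:=\sum_{j=0}^k\|\nabla^jf\|_{L^2(U)}.
\]
The value is $+\infty$ if some $\nabla^jf$ is not in $L^2$, so a finite upper bound includes the assertion that $f\in H^k(U)$. In the coordinates $\theta_x$, the metrics, their inverses and the connection coefficients have uniformly bounded derivatives. Hence there is $C_0=C_0(k)$ such that
\begin{equation}\label{eq:equivalence}
C_0^{-1}\|u_x\|_{H^k(D_s)}\leq\|u\|_{H^k(\theta_x(D_s))}\leq C_0\|u_x\|_{H^k(D_s)},\qquad \forall x\in M,\ s\in(0,2].
\end{equation}

\begin{lemma}\label{lem:interpolation}
Let $k\geq1$, $m\geq0$ and $\eta>0$. There is $C_\eta>0$ such that, for every leafwise distribution $u$ and every $x\in M$,
\[
\|u\|_{H^{k-1}(W^u_\rho(x))}\leq\eta\|u\|_{H^k(W^u_1(x))}+C_\eta[u]_m.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite, so that $f:=u_x\in H^k(D_2)$. Take $\zeta\in C^\infty_\comp(D_1)$ nonnegative with integral $1$, and let $\zeta_h:=h^{-d}\zeta(\bullet/h)$ for $0<h<1$. The fundamental theorem of calculus gives $\|f-f(\bullet-v)\|_{H^{k-1}(D_1)}\leq C|v|\,\|f\|_{H^k(D_2)}$ for $|v|<1$. Averaging in $v$ against $\zeta_h$, we get
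\[
\|f-\zeta_h*f\|_{H^{k-1}(D_1)}\leq Ch\|f\|_{H^k(D_2)}.
\]
For $z\in D_1$, the value $\partial^\alpha(\zeta_h*f)(z)$ is the pairing of $f$ with $(\partial^\alpha\zeta_h)(z-\bullet)\in C^\infty_\comp(D_2)$. Hence
\[
\|\zeta_h*f\|_{H^{k-1}(D_1)}\leq Ch^{-d-m-k}[u]_m.
\]
Add the two bounds, apply \eqref{eq:plaques} and \eqref{eq:equivalence}, and take $h$ small.
\end{proof}

\subsection{Dynamics}

The threshold comes from the following form of the chain rule.

\begin{lemma}\label{lem:chain}
Let $k\geq0$. There are constants $R_t$, locally bounded in $t\geq0$, such that for every open subset $U$ of a leaf and every $f\in H^k(U)$,
\begin{equation}\label{eq:chain}
\|e^{-t\X}f\|_{H^k(\varphi_tU)}\leq C_1^{1/2}C_2^k\,e^{(\lambda_1/2-k\lambda_2)t}\|f\|_{H^k(U)}+R_t\|f\|_{H^{k-1}(U)}.
\end{equation}
The last term is absent if $k=0$. Moreover, for some $\kappa>0$ independent of $U$, $f$ and $t\geq0$,
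\begin{equation}\label{eq:crude}
\|e^{-t\X}f\|_{H^k(\varphi_tU)}\leq e^{\kappa(1+t)}\|f\|_{H^k(U)}.
\end{equation}
\end{lemma}

\begin{proof}
Let the propagator act on sections $\omega$ of $(T^*\cF)^{\otimes j}\otimes E$ by
\[
(e^{-t\X}\omega)(v_1,\dots,v_j):=\bphi_t\big(\omega(\dd\varphi_{-t}v_1,\dots,\dd\varphi_{-t}v_j)\big).
\]
Denote by $\omega_I$ the components of $\omega$ in a measurable orthonormal frame of $TU$; they are sections of $E$. By \eqref{eq:expansion}, we have pointwise $|e^{-t\X}\omega|^2\leq(C_2e^{-\lambda_2t})^{2j}\sum_I|e^{-t\X}\omega_I|^2$. Applying \eqref{eq:growth} to each $\omega_I$, extended by zero outside $U$, gives
\begin{equation}\label{eq:tensors}
\|e^{-t\X}\omega\|_{L^2(\varphi_tU)}\leq C_1^{1/2}C_2^j\,e^{(\lambda_1/2-j\lambda_2)t}\|\omega\|_{L^2(U)}.
\end{equation}

On each of these bundles, $e^{t\X}\nabla e^{-t\X}$ satisfies the Leibniz rule, so it is a connection. It is therefore equal to $\nabla+A_t$ with $A_t$ of order zero. The tensor $A_t$ is leafwise smooth and $M$ is compact, so its leafwise derivatives are bounded on $M$, locally uniformly in $t$. It follows that
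\[
\nabla^je^{-t\X}f=e^{-t\X}(\nabla+A_t)^jf=e^{-t\X}\Big(\nabla^jf+\sum_{i<j}B_{t,i,j}\nabla^if\Big),
\]
where the bundle maps $B_{t,i,j}$ are bounded in the same sense. Apply \eqref{eq:tensors} and sum over $j\leq k$. The only term with $k$ derivatives of $f$ is the leading term for $j=k$, and this proves \eqref{eq:chain}.

By \eqref{eq:chain}, the norm of $e^{-t\X}:H^k(U)\to H^k(\varphi_tU)$ has a bound $e^\kappa>1$ valid for all $U$ and all $t\in[0,1]$. Composing at most $1+t$ such maps gives \eqref{eq:crude}.
\end{proof}

\subsection{Restriction of distributions}

We check that the distributions of Theorem \ref{thm:distributions} fit into the setting of \S\ref{ss:foliations}.

\begin{lemma}\label{lem:restriction}
Let $E$ and $\Gamma$ be as in Theorem \ref{thm:distributions}. There are an atlas and a finite sum $\|\bullet\|_\Gamma$ of seminorms \eqref{eq:seminorms} with the following property. Let $\sigma\in\R$ and let $m\geq0$ be an integer with $m+\sigma>n/2$. For every $u\in\cD'_\Gamma(M,E)\cap H^\sigma(M,E)$, the restrictions $u|_L$ form a transversally continuous leafwise distribution, and
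\[
[u]_m\leq C\big(\|u\|_{H^\sigma(M,E)}+\|u\|_\Gamma\big)
\]
with $C$ independent of $u$.
\end{lemma}

\begin{proof}
Near a point $p\in M$, take smooth coordinates and a smooth trivialization of $E$. Write $\xi_q$ for the restriction of a covector $\xi\in\R^n$ to $T_q\cF$. Since $\Gamma\cap N^*\cF=\emptyset$, the cone $V:=\{|\xi_p|\leq2c|\xi|\}$ misses the fiber of $\Gamma$ at $p$ when $c>0$ is small. As $\Gamma$ is closed and $T\cF$ is continuous, $p$ has a neighborhood $O$ such that
\[
(O\times V)\cap\Gamma=\emptyset,\qquad |\xi_q|\geq c|\xi|\quad\text{for all } q\in O,\ \xi\notin V.
\]
Choose $\chi\in C^\infty_\comp(O)$ equal to $1$ on the image of a small foliation chart around $p$. Form the atlas from finitely many of these charts, and let $\|\bullet\|_\Gamma$ be the sum of the corresponding seminorms $\|\bullet\|_{\chi,V,n+1}$.

Work in one chart. For $x\in K$ and $\psi\in C^\infty_\comp(D_2)$, set $I_x(\xi):=\int e^{i\xi\cdot\theta_x(z)}\psi(z)\,\dd z$. For every integer $\ell\geq0$ we have, uniformly in $x$,
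\begin{equation}\label{eq:phase}
|I_x(\xi)|\leq C\|\psi\|_{C^0}\quad\text{on }\R^n,\qquad |I_x(\xi)|\leq C(\ell)\langle\xi\rangle^{-\ell}\|\psi\|_{C^\ell}\quad\text{on }\R^n\setminus V.
\end{equation}
Indeed, for $\xi\notin V$ the gradient $w:=\dd\theta_x^\top\xi$ of the phase satisfies $|w|\geq c'|\xi|$, and its $z$-derivatives are $\mathcal{O}(|\xi|)$. So we may integrate by parts $\ell$ times with the operator $-i|w|^{-2}w\cdot\partial_z$, which fixes the exponential.

We claim that
\begin{equation}\label{eq:fourier}
(u_x,\psi)=(2\pi)^{-n}\int_{\R^n}\widehat{\chi u}(\xi)I_x(\xi)\,\dd\xi.
\end{equation}
For smooth $u$, this is Fourier inversion. In general, take smooth sections $u^j\to u$ in $\cD'_\Gamma$. The functions $\widehat{\chi u^j}$ converge pointwise to $\widehat{\chi u}$. They are bounded by a fixed polynomial, by the Banach--Steinhaus theorem, and by a fixed multiple of $\langle\xi\rangle^{-n-1}$ on $V$. So \eqref{eq:fourier} follows from \eqref{eq:phase} and dominated convergence.

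By \eqref{eq:phase} with $\ell=m$, the integrand in \eqref{eq:fourier} is bounded, independently of $x$, by
\[
C\|\psi\|_{C^m}\left(\langle\xi\rangle^{-m}|\widehat{\chi u}(\xi)|+\langle\xi\rangle^{-n-1}\|u\|_\Gamma\right).
\]
Since $\langle\xi\rangle^{-m-\sigma}\in L^2(\R^n)$, the Cauchy--Schwarz inequality shows that this function has integral at most $C\|\psi\|_{C^m}(\|u\|_{H^\sigma}+\|u\|_\Gamma)$. This is the bound on $[u]_m$. Finally, $I_x(\xi)$ is continuous in $x\in K$, and hence so is $(u_x,\psi)$, by dominated convergence.
\end{proof}

\section{Proof of the propagation estimates}\label{s:proofs}

Fix an atlas, integers $k,m\geq0$, and numbers $\lambda\in\C$ and $\nu$ such that
\begin{equation}\label{eq:delta}
0<\nu<\delta:=k\lambda_2-\lambda_1/2-\Re(\lambda).
\end{equation}
Let $u$ be a leafwise distribution solving \eqref{eq:transport}, with $[u]_m<+\infty$. No constant below depends on $u$. We write the equation as $u=e^{\lambda t}e^{-t\X}u$, and put
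\[
S(x):=\|u\|_{H^k(W^u_1(x))}\in[0,+\infty].
\]

\subsection{Contraction and iteration}

We first compare the values of $S$ at two points of an orbit.

\begin{lemma}\label{lem:contraction}
There are $T,C_3>0$ such that, for all $x\in M$, one has $W^u_1(\varphi_Tx)\subset\varphi_T(W^u_\rho(x))$ and
\[
S(\varphi_Tx)\leq e^{-\nu T}S(x)+C_3[u]_m.
\]
\end{lemma}

\begin{proof}
Choose $T>0$ so large that $C_2e^{-\lambda_2T}\leq\rho$ and $C_1^{1/2}C_2^ke^{-\delta T}\leq\frac12e^{-\nu T}$. The inclusion follows from \eqref{eq:balls}. We may assume $S(x)<+\infty$. Then \eqref{eq:chain}, with $U=W^u_\rho(x)\subset W^u_1(x)$, gives
\[
S(\varphi_Tx)\leq\tfrac12e^{-\nu T}S(x)+e^{\Re(\lambda)T}R_T\|u\|_{H^{k-1}(W^u_\rho(x))}.
\]
If $k=0$, the last term is absent. Otherwise, apply Lemma \ref{lem:interpolation} to it, with $\eta$ so small that $e^{\Re(\lambda)T}R_T\,\eta\leq\frac12e^{-\nu T}$.
\end{proof}

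Both theorems are special cases of the next statement.

\begin{proposition}\label{prop:main}
There are $C,\nu'>0$ such that, whenever $u$ is of class $H^k$ on $W^u_\eps(x_0)$ for some $x_0\in M$ and $\eps\in(0,1]$, the following hold.
\begin{enumerate}
\item[(i)] For all $(y,t)$ as in \eqref{eq:flowout},
\[
S(\varphi_ty)\leq C\left([u]_m+\eps^{-\nu'}e^{-\nu t}\|u\|_{H^k(W^u_\eps(x_0))}\right).
\]
\item[(ii)] If $u$ is transversally continuous, then $S(x)\leq C[u]_m$ for all $x\in\Lambda_+(x_0,\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $t_\eps:=\lambda_2^{-1}\log(2C_2/\eps)$. Since $W^u_{\eps/2}(y)\subset W^u_\eps(x_0)$, it follows from \eqref{eq:balls} that $(y,s)$ satisfies \eqref{eq:flowout} for every $s\geq t_\eps$. If $t\geq t_\eps$, write $t=s+pT$ with $s\in[t_\eps,t_\eps+T)$ and $p\geq0$ an integer. If $t<t_\eps$, take $s=t$ and $p=0$. In both cases $(y,s)$ satisfies \eqref{eq:flowout}, so \eqref{eq:crude} gives
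\[
S(\varphi_sy)\leq e^{\Re(\lambda)s+\kappa(1+s)}\|u\|_{H^k(W^u_\eps(x_0))}.
\]
Applying Lemma \ref{lem:contraction} $p$ times, we find
\[
S(\varphi_ty)\leq e^{-\nu(t-s)}S(\varphi_sy)+\frac{C_3}{1-e^{-\nu T}}[u]_m.
\]
As $s\leq t_\eps+T$, these two bounds give (i) with $\nu':=(\nu+\kappa+|\Re(\lambda)|)/\lambda_2$.

(ii) Let $x\in\Lambda_+(x_0,\eps)$. This set is flow-invariant, so $x':=\varphi_{-T}x$ is a limit of points $x_j=\varphi_{t_j}y_j$, $j\geq1$, with $y_j\in W^u_{\eps/2}(x_0)$ and $t_\eps\leq t_j\to+\infty$. After passing to a subsequence, all the $x_j$ lie in the same compact set $K$ of the atlas, and so does $x'$. By (i), \eqref{eq:plaques} and \eqref{eq:equivalence},
\[
\limsup_{j\to\infty}\|u_{x_j}\|_{H^k(D_2)}\leq C_0C[u]_m.
\]
Thus a subsequence of $u_{x_j}$ converges weakly in $H^k(D_2)$, to a limit satisfying the same bound. By transversal continuity, this limit is $u_{x'}$. Hence $\|u\|_{H^k(W^u_\rho(x'))}\leq C_0^2C[u]_m$. Since $W^u_1(x)\subset\varphi_T(W^u_\rho(x'))$, one more application of \eqref{eq:crude} proves (ii), after increasing $C$.
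\end{proof}

\subsection{Proof of the theorems}

Take $k=2N$. Then \eqref{eq:threshold} says exactly that $\delta>0$, so we can choose $\nu$ as in \eqref{eq:delta}.

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
In any atlas, a continuous section $u$ is a transversally continuous leafwise distribution with $[u]_0\leq C\|u\|_{C^0(M,E)}$. Apply Proposition \ref{prop:main} with $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distributions}]
Take the atlas and $m$ as in Lemma \ref{lem:restriction}. The restrictions of $u$ form a transversally continuous leafwise distribution with $[u]_m\leq C(\|u\|_{H^\sigma(M,E)}+\|u\|_\Gamma)$. It solves \eqref{eq:transport}, because restriction commutes with the propagator (\S\ref{ss:conventions}). Apply Proposition \ref{prop:main}. Neither $\nu$ nor $\nu'$ depends on $m$ or on the atlas.
\end{proof}

We end with two remarks, which are not used in the proofs above.

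\begin{remark}[Constants]\label{rem:constants}
The constants in Proposition \ref{prop:main} can be computed from the dimensions, from $k$, $m$, $\nu$ and $\Re(\lambda)$, from the constants in \eqref{eq:expansion}, \eqref{eq:growth}, \eqref{eq:plaques} and \eqref{eq:equivalence}, and from a bound on $R_t$ for $t\leq\max(1,T)$. This last bound, like the constant in Lemma \ref{lem:restriction}, involves only finitely many leafwise derivatives of the data. The estimates are therefore uniform under perturbations of the flow which keep these quantities under control, as in \cite{LP}.
\end{remark}

\begin{remark}[Norms defined by the Laplacian]\label{rem:norms}
In \cite[\S2.4]{LP}, the symbol $\|f\|_{H^{2N}(U)}$ stands for $\|(1+\Delta)^Nf\|_{L^2(U)}$, where $\Delta=\nabla^*\nabla$. The proof there applies it to cut-off sections on a whole leaf, for which it is equivalent to the usual norm. Without a cutoff it is only a seminorm. Being dominated by the usual norm, it can be put on the left-hand side of all our estimates.

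It can also be put on the right-hand side of \eqref{eq:main1}, in both theorems, for $\eps\leq\eps_0<1$ and $t\geq\nu_0|\log\eps|$, provided $\nu_0$ is large in terms of $\eps_0$ and of the data on which $C$ depends. To see this, recall the interior estimate
\[
\|f\|_{H^{2N}(D_1)}\leq C\big(\|Pf\|_{L^2(D_2)}+\|f\|_{H^{-m-d}(D_2)}\big)
\]
for an elliptic operator $P$ of order $2N$ \cite[Chapter 5, \S11]{Ta}. Its constant is uniform over uniformly elliptic families with coefficients bounded in $C^\infty$. Apply it to $f(z)=u_y(\eps z/2)$, with $P$ the operator $\eps^{2N}(1+\Delta)^N$ written in the variable $z$. By Sobolev embedding, $\|f\|_{H^{-m-d}(D_2)}\leq C\eps^{-m-d}[u]_m$. With $\beta:=2N+m+d$, we deduce from \eqref{eq:plaques} and \eqref{eq:equivalence} that
\[
\|u\|_{H^{2N}(W^u_{\rho\eps/2}(y))}\leq C\eps^{-\beta}\big(\|(1+\Delta)^Nu\|_{L^2(W^u_\eps(x_0))}+[u]_m\big).
\]
For large $\nu_0$, the condition $t\geq\nu_0|\log\eps|$ implies $t\geq t_{\rho\eps/2}$ and $\eps^{-\nu'-\beta}e^{-\nu t}\leq1$. Proposition \ref{prop:main}(i), applied to the ball $W^u_{\rho\eps/2}(y)$, then gives the claim with $\nu'+\beta$ in place of $\nu'$.
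\end{remark}

\end{document}
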